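\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\df}{\hat{\mathsf{df}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat\delta}

\title{The error of a dense Lasso is determined by its active set size,
within and beyond the proportional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note studies the Lasso $\hat b$ with Gaussian design, Gaussian noise and
an arbitrary regression vector $b^*$. For $p$ of the same order as $n$, Bellec
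proved that the error is stochastically bounded if and only if
$\hd=1-\|\hat b\|_0/n$ stays away from $0$. We find the order of the error as a
function of $\hd$. For all $p\ge n$, all noise levels $\sigma$ and all tuning
parameters $\lambda$, with probability at least $1-7e^{-x}$,
$$
\sigma^2+\|\hat b-b^*\|_2^2\asymp
\frac{1}{1-n/p+\hd}\Bigl(\sigma^2+\frac{\lambda^2}{\hd^2\log(ep/n)}\Bigr)
\qquad\text{if } \frac n2\le\|\hat b\|_0\le n-100x .
$$
The constants depend only on the extreme eigenvalues of the covariance.

We deduce this from a result on Generalized Cross-Validation (GCV). For any
convex penalty, dimension, covariance and regression vector, GCV has relative
error of order $\eta$ once the residual degrees of freedom exceed a multiple of
$\eta^{-2}$. This is optimal, and answers a question left open by Bellec. The
proof computes the finite-sample density of the estimator and compares it across
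sample sizes. The same density shows that the solution of Gordon's auxiliary
problem is distributed exactly as the estimator with a random sample size.
\end{abstract}

\section{Introduction}

We observe $y=Xb^*+\eps$, where $X\in\R^{n\times p}$ has independent
$N(0,\Sigma)$ rows and $\eps\sim N(0,\sigma^2I_n)$ is independent of $X$. The
Lasso \cite{tib96} with tuning parameter $\lambda>0$ is
\begin{equation}\label{lasso}
\hat b=\argmin_{b\in\R^p}\ \tfrac12\|y-Xb\|_2^2+\lambda\sqrt n\,\|b\|_1 .
\end{equation}
We ask what the observable $\hd=1-\|\hat b\|_0/n$ reveals about the error
$R=\|\Sigma^{1/2}(\hat b-b^*)\|_2^2$ when nothing is known about $b^*$.

Earlier analyses of $R$ are mostly of two kinds. The first allows $p$ to be much
larger than $n$, and gives rates in terms of unknown features of $b^*$ such as
its sparsity; see \cite{brt} and the recent work \cite{lecue}. The second takes
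$p/n$ bounded, and identifies the limits of $R$ and $\hd$ through fixed-point
equations in a sequence model \cite{bm,mm,cmw}. These characterizations are
precise, but their constants depend on bounds on the fixed point. They describe
problems in which $R$ and $1/\hd$ are of constant order.

The closest work is that of Bellec \cite{bellec25}, who makes no assumption on
$b^*$. If $1\le p/n\le\gamma$ and
$\kappa^{-1}I_p\preceq\Sigma\preceq\kappa I_p$, and if
$\gamma,\kappa,\lambda,\sigma$ are fixed as $n\to\infty$, Theorem~1 of that
paper states that
\begin{equation}\label{equiv}
1/\hd=O_P(1)\quad\Longleftrightarrow\quad\|\hat b-b^*\|_2=O_P(1).
\end{equation}
The two directions are far apart quantitatively. The proof gives a lower bound
of order $\lambda^2/\hd^2$ on $\sigma^2+R$ when $\hd\le1/2$ and $R$ is bounded.
The upper bound comes from a union bound over supports, and is exponential in
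$1/\hd$ when $p\ge2n$. The lower bound rests on one half of the consistency of
Generalized Cross-Validation (GCV) for convex penalties. Whether the other half
holds under the sole condition $R=O_P(1)$ is left open in
\cite[Section 2]{bellec25}.

\subsection*{Contributions}

Theorem~\ref{thm:main} replaces \eqref{equiv} by matching upper and lower
bounds. Let
\begin{equation}\label{Phi}
\bar\lambda=\frac{\lambda}{\sqrt{\log(ep/n)}},\qquad
\Phi(\delta)=\frac{\sigma^2+\bar\lambda^2/\delta^2}{1-n/p+\delta}.
\end{equation}
We show that $\sigma^2+R$ is of order $\Phi(\hd)$ when the number of selected
variables lies between $n/2$ and $n$ minus a large constant. Thus $\hd$ may be
of order $1/n$, and the error may grow like a power of $n$. The constants depend
on $\kappa$ only, so that $p/n$, $\lambda$ and $\sigma$ are free to vary with
$n$. In particular, \eqref{equiv} extends to every $p\ge n$ when $\lambda$ is of
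order $\sqrt{\log(ep/n)}$.

Theorem~\ref{thm:convex} covers every convex penalty and has leading constant
$1$. It answers the question in \cite{bellec25} positively, at the optimal rate
$n^{-1/2}$, and shows that neither $R=O_P(1)$ nor a bound on $p/n$ is needed.

Both results come from an exact density, derived in Section~\ref{sec:exact}.
That section also gives a finite-sample identity between the estimator and the
sequence model of \cite{mm,cmw}. The Gaussian distribution of both $X$ and
$\eps$ is essential to our proofs, and we make no claim for other distributions.

\section{The error of a dense Lasso is determined by
\texorpdfstring{$n-\|\hat b\|_0$}{its active set size}}

We write $\|\cdot\|$ for the Euclidean norm, $u\vee v=\max(u,v)$ and
$u_+=u\vee0$.

\begin{assumption}\label{assum}
The integers $n,p\ge1$, the vector $b^*\in\R^p$ and $\sigma>0$ are arbitrary.
The rows of $X$ are iid $N(0,\Sigma)$ with $\Sigma$ invertible, and
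$y=Xb^*+\eps$ with $\eps\sim N(0,\sigma^2I_n)$ independent of $X$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{assum} holds with $p\ge n$ and
$\kappa^{-1}I_p\preceq\Sigma\preceq\kappa I_p$. There is a constant $C$,
depending only on $\kappa$, with the following property. For any $\lambda>0$ and
$x\in[1,n]$, set $\delta_0=100x/n$. With probability at least $1-7e^{-x}$, the
Lasso \eqref{lasso} satisfies
\begin{align}
\hd\ge\delta_0\quad&\Longrightarrow\quad \sigma^2+R\le C\,\Phi(\hd),
\label{upper}\\
\hd\le1/2\quad&\Longrightarrow\quad \sigma^2+R\ge C^{-1}\Phi(\hd\vee\delta_0).
\label{lower}
\end{align}
In particular, \eqref{equiv} holds along any sequence with $p\ge n\to\infty$ in
which $\kappa,\sigma$ are fixed and $\bar\lambda$ stays in a compact subset of
$(0,\infty)$.
\end{theorem}

For fixed $\bar\lambda$ and $\sigma$, the error $R$ therefore blows up like
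$\hd^{-2}$ if $p\ge2n$, and like $\hd^{-3}$ if $p=n$. Some condition such as
$\hd\le1/2$ is needed in \eqref{lower}, as can be seen by taking $b^*=0$ and
$\lambda\to\infty$.

Theorem~\ref{thm:main} will follow from a result for the estimators
\begin{equation}\label{convex}
\hat b\in\argmin_{b\in\R^p}\ \tfrac12\|y-Xb\|^2+g(b).
\end{equation}
Here $g:\R^p\to\R\cup\{+\infty\}$ is deterministic, proper, lower semicontinuous
and convex, and the minimum is assumed to be attained for almost every $X$ and
every $y$. All minimizers have the same residual $r=y-X\hat b$. For fixed $X$,
the map $y\mapsto X\hat b$ is $1$-Lipschitz \cite{bt}, and its divergence $\df$
is the number of degrees of freedom. We define $R$ as before and set
$\hd=1-\df/n$. This agrees with our earlier notation, because the Lasso is
almost surely unique with $\df=\|\hat b\|_0$ \cite{tt,tib13}. Let
$$
F_1(\delta)=\frac{\|r\|^2}{n\delta^2},\qquad
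F_2(\delta)=\frac{\sigma^2+\|\Sigma^{-1/2}X^Tr\|^2/(n\delta)^2}{p/n-1+2\delta},
$$
so that $F_1(\hd)$ is the GCV estimate of $\sigma^2+R$.

\begin{theorem}\label{thm:convex}
Under Assumption~\ref{assum}, every estimator \eqref{convex} satisfies
\begin{equation}\label{additive}
\E\Bigl|\frac{\|y-X\hat b\|/\sqrt n}{(\sigma^2+R)^{1/2}}
-\Bigl(1-\frac{\df}{n}\Bigr)\Bigr|\le\frac5{\sqrt n}.
\end{equation}
Moreover, let $x\ge1$, $\eta\in(0,1]$ and $\delta_0=100x/(\eta^2n)$. With
probability at least $1-5e^{-x}$, for both $i=1$ and $i=2$,
\begin{align}
\hd\ge\delta_0\quad&\Longrightarrow\quad
e^{-\eta}F_i(\hd)\le\sigma^2+R\le e^{\eta}F_i(\hd),\label{relative}\\
r\ne0\quad&\Longrightarrow\quad
e^{-\eta}F_i(\hd\vee\delta_0)\le\sigma^2+R.\label{relative-lower}
\end{align}
\end{theorem}

The approximations $\sigma^2+R\approx F_i(\hd)$ are known under additional
assumptions. For the Lasso with $p/n$ and $R$ bounded, they correspond to the
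estimates of the risk and noise level in \cite{bem,mm}; see also \cite{cmw}. They
are proved at rate $n^{-1/2}$ in \cite{bellec23} when $p/n\le\gamma$ and either
$g$ is strongly convex, or $\gamma<1$, or $\hat b$ is a Lasso with $b^*$ sparse
and $\lambda$ large. The results for general penalties in \cite{bdkpt} and
\cite[Theorem 7.1]{bellec26} also use strong convexity when $p\ge n$. Several of
these works allow other noise distributions or other losses. For ridge
regression, dimension-free results are available through the closed form of the
estimator \cite{ms}. What is new in Theorem~\ref{thm:convex} is that all convex
penalties are covered, with numerical constants and no condition on $p$,
$\Sigma$ or $b^*$. For comparison, \cite[Lemma 1]{bellec25} controls only the
positive part of the difference in \eqref{additive}, at rate $n^{-1/12}$ when
$R$ and $p/n$ are bounded.

Neither rate in Theorem~\ref{thm:convex} can be improved. If $g$ is the convex
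indicator of a point, the difference in \eqref{additive} is distributed as
$(\chi^2_n/n)^{1/2}-1$. If $g=0$ and $n/2\le p<n$, then $F_2(\hd)$ is
deterministic, while $\sigma^2/(\sigma^2+R)$ has the
$\mathrm{Beta}(\frac{n-p+1}2,\frac p2)$ distribution, with relative fluctuations
of order $(n-p)^{-1/2}=(n\hd)^{-1/2}$.

The condition $\hd\ge\delta_0$ can be checked on the data, which is useful for
tuning. Given $L$ penalties, keep those for which
$n-\df\ge100(x+\log L)/\eta^2$, and select among them the one with the smallest
GCV. By a union bound, with probability at least $1-5e^{-x}$, its value of
$\sigma^2+R$ is within a factor $e^{2\eta}$ of the best among those kept.

To prove Theorem~\ref{thm:main}, it remains to evaluate $F_1$ or $F_2$ for the
Lasso. As in \cite{bellec25}, this is done with the KKT conditions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The KKT conditions state that
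\begin{equation}\label{kkt}
\|X^Tr\|_\infty\le\lambda\sqrt n,\qquad
|(X^Tr)_j|=\lambda\sqrt n\quad\text{whenever }\hat b_j\ne0 .
\end{equation}
If $r=0$ then $\hat b=0$ and $y=0$, so $r\ne0$ almost surely. We work on the
event of Theorem~\ref{thm:convex} with $\eta=1$. Let $\gamma_0\ge2$ be a
constant depending only on $\kappa$, chosen below. The symbols
$\lesssim,\gtrsim,\asymp$ hide constants depending only on $\kappa$.

Suppose first that $p\le\gamma_0n$. Then $\bar\lambda\asymp\lambda$ and
$p/n-1+2\delta\asymp1-n/p+\delta$ for all $\delta>0$. By \eqref{kkt},
$$
\kappa^{-1}\lambda^2(1-\hd)\le n^{-2}\|\Sigma^{-1/2}X^Tr\|^2
\le\kappa\gamma_0\lambda^2 .
$$
Hence $F_2\lesssim\Phi$, and $F_2\gtrsim\Phi$ if $\hd\le1/2$. So \eqref{upper}
and \eqref{lower} follow from \eqref{relative} and \eqref{relative-lower} with
$i=2$.

Suppose now that $p>\gamma_0n$. Consider the norm
$\|v\|_{(n)}=\max_{|S|=n}\|v_S\|$ on $\R^p$, and let $\zeta\sim N(0,I_p)$. We
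have $\E\|\zeta\|_{(n)}\asymp\sqrt{n\log(ep/n)}$. The upper bound follows from a
union bound over $S$, and the lower bound from picking the largest coordinate in
each of $n$ disjoint blocks of size $\lfloor p/n\rfloor$. Adding an independent
centered vector cannot decrease an expected norm, so that
$$
w:=\E\|\Sigma^{1/2}\zeta\|_{(n)}\asymp\sqrt{n\log(ep/n)} .
$$
Since $\|\Sigma^{1/2}v\|_{(n)}\le\sqrt\kappa\|v\|$, the Chevet--Gordon
inequalities \cite{gordon} give
$$
w-\sqrt{\kappa n}\le\E\min_{\|\psi\|=1}\|X^T\psi\|_{(n)}
\le\E\max_{\|\psi\|=1}\|X^T\psi\|_{(n)}\le w+\sqrt{\kappa n}.
$$
The minimum and the maximum are $\sqrt\kappa$-Lipschitz functions of
$X\Sigma^{-1/2}$. By Gaussian concentration, both are within $3\sqrt{\kappa n}$
of $w$ with probability at least $1-2e^{-n}\ge1-2e^{-x}$. Choose $\gamma_0$ so
that $3\sqrt{\kappa n}\le w/2$ for $p>\gamma_0n$. On this event,
$\|X^Tr\|_{(n)}\asymp w\|r\|$. On the other hand, \eqref{kkt} gives
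$\lambda n(1-\hd)^{1/2}\le\|X^Tr\|_{(n)}\le\lambda n$. Therefore
$$
(1-\hd)\bar\lambda^2\lesssim\|r\|^2/n\lesssim\bar\lambda^2 .
$$
Now \eqref{upper} follows from \eqref{relative} with $i=1$, because
$\Phi(\hd)\ge\bar\lambda^2/(2\hd^2)$. For \eqref{lower}, combine
\eqref{relative-lower} for $i=1$ with $\sigma^2+R\ge\sigma^2$ and
$\Phi(\delta)\le2(\sigma^2+\bar\lambda^2/\delta^2)$.

For the last claim take $x=\sqrt n$, so that $\delta_0\to0$. Since $\Phi$ is
decreasing, \eqref{upper} bounds $R$ when $\hd$ is bounded from below.
Conversely, if $\hd\le1/2$ and $\delta_0\le1$, then \eqref{lower} gives
$(\hd\vee\delta_0)^2\ge\bar\lambda^2/(2C(\sigma^2+R))$. This bounds $\hd$ from
below when $R$ is bounded and $n$ is large.
\end{proof}

We turn to Theorem~\ref{thm:convex}. Set $m=n-\df$, $\nu=n+p-2\df$ and
$$
T=\frac{\sqrt n\,\|r\|}{(\sigma^2+R)^{1/2}},\qquad
Q=\frac{\|\Sigma^{-1/2}X^Tr\|^2}{\|r\|^2}+\frac{n\sigma^2}{\sigma^2+R},
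$$
where $Q$ is defined on $\{r\ne0\}$. On that event, these definitions can be
rearranged as
\begin{equation}\label{algebra}
\sigma^2+R=\frac{n\|r\|^2}{T^2}
=\frac nQ\Bigl(\sigma^2+\frac{\|\Sigma^{-1/2}X^Tr\|^2}{T^2}\Bigr).
\end{equation}
Replacing $(T,Q)$ by $(m,\nu)$ in the two expressions gives $F_1(\hd)$ and
$F_2(\hd)$. The next lemma justifies this replacement.

\begin{lemma}\label{lem}
Under Assumption~\ref{assum}, the following hold for every estimator
\eqref{convex}.
\begin{enumerate}
\item[(i)] Almost surely, $\df=n$ on $\{r=0\}$, and $0\le\df\le\min(n,p)$ on
$\{r\ne0\}$.
\item[(ii)] For every integer $j\ge1$,
$$
\E\Bigl[1_{\{r\ne0\}}\Bigl(\frac{T}{m+j}\Bigr)^j\Bigr]\le1,\qquad
\E\Bigl[1_{\{r\ne0\}}\Bigl(\frac{(m-j)_+}{T}\Bigr)^j\Bigr]\le1 .
$$
\item[(iii)] For every $x>0$ and $t\in(0,1/2]$,
$\ \P\bigl(r\ne0,\ |Q-\nu|>t\nu+2x/t+3\bigr)\le3e^{-x}$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem} is proved in Appendix~\ref{app}, using the density of the next
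section.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
On $\{r=0\}$ we have $T=m=0$ almost surely, and the implications
\eqref{relative}--\eqref{relative-lower} are vacuous. We may thus restrict
attention to $\{r\ne0\}$, where $0\le m\le\min(n,\nu)$.

Let $Y_1=T/(m+j)$ and $Y_2=(m-j)_+/T$. Since $Y_2>1$ implies $T\le n$,
$$
|T-m|\le j+(n+j)(Y_1-1)_++n(Y_2-1)_+ .
$$
By the inequality $j(Y-1)_+\le Y^j$ and Lemma~\ref{lem}(ii),
$\E|T-m|\le j+1+2n/j$. For $j=\lceil\sqrt{2n}\rceil$ this is at most
$2\sqrt{2n}+2\le5\sqrt n$, which proves \eqref{additive}.

Next let $t=\eta/10$, $m_0=n\delta_0=x/t^2$ and
$j=\lceil x/t\rceil\le1.1\,tm_0$. By Lemma~\ref{lem} and Markov's inequality,
outside an event of probability at most $5e^{-x}$,
$$
e^{-t}(m-j)\le T\le e^t(m+j),\qquad |Q-\nu|\le t\nu+2.3\,tm_0 .
$$
Put $\bar m=m\vee m_0$ and $\bar\nu=p-n+2\bar m=\nu+2(\bar m-m)$, and note that
$\bar\nu\ge\nu\vee m_0$. Since $t\le0.1$, the last display implies
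$$
T\le e^{2.5t}\bar m,\quad Q\le e^{5t}\bar\nu,
\qquad\text{and if $m\ge m_0$,}\qquad
T\ge e^{-2.5t}m,\quad Q\ge e^{-5t}\nu .
$$
Inserting the first pair of bounds in \eqref{algebra} gives
\eqref{relative-lower}, and hence the lower bound in \eqref{relative}. The
second pair gives the upper bound in \eqref{relative}.
\end{proof}

\section{The sequence model in
\texorpdfstring{\cite{mm,cmw}}{earlier work}, in finite samples}
\label{sec:exact}

Let $Z=X\Sigma^{-1/2}$ and $G(h)=g(b^*+\Sigma^{-1/2}h)$. The vector
$\hat h=\Sigma^{1/2}(\hat b-b^*)$ has squared norm $R$ and solves
\begin{equation}\label{primary}
\min_{h\in\R^p}\ \tfrac12\|\eps-Zh\|^2+G(h),
\end{equation}
with residual $r=\eps-Z\hat h$. The works \cite{mm,cmw} study \eqref{primary}
with the Convex Gaussian Min-Max Theorem \cite{tah}. That theorem compares
optimal values, and a curvature estimate is needed to pass from values to
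minimizers. Such estimates deteriorate as $\hd\to0$. We avoid them by computing
the law of the minimizer directly.

The tools have been used elsewhere. Zhou \cite{zhou} obtains the joint density
of the Lasso and its subgradient, for a fixed design, by a change of variables
in the KKT conditions. The Kac--Rice formula is applied to smooth empirical
risks with Gaussian design in \cite{mbb,ams}, where it is evaluated on the
exponential scale. The identity for expected determinants in Step~3 below is the
one behind the mixed characteristic polynomials of \cite{mss}. Our observation
is that for \eqref{primary} the Kac--Rice integral can be evaluated exactly, and
that after adding one integer variable its dependence on $n$ is free of
determinants.

\subsection{From the KKT conditions to an exact density}

Keep $p,\sigma$ and $G$ fixed. For $n\ge1$ and $\theta>0$, let $\P_{n,\theta}$
be the law under which $Z\in\R^{n\times p}$ has iid $N(0,1/\theta)$ entries and
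is independent of $\eps\sim N(0,\sigma^2I_n)$. Assumption~\ref{assum}
corresponds to $\theta=1$. Let $E$ be the event that \eqref{primary} has a
minimizer and that $r\ne0$.

For $\xi\in\R^p$ define
$$
h=h(\xi)=\argmin_{v\in\R^p}\ \tfrac12\|v-\xi\|^2+G(v),\qquad
s=s(\xi)=\xi-h(\xi).
$$
By \cite{moreau}, $\xi\mapsto(h,s)$ is a bijection from $\R^p$ onto the graph of
$\partial G$, and $h$ is the $1$-Lipschitz gradient of a convex function. Its
Jacobian $J=J(\xi)$ thus exists almost everywhere, and is symmetric with
$0\preceq J\preceq I_p$. For $A\in\R^{p\times p}$ let
$$
\Delta(A)=\det(I_p-J+AJ)=\det(I_p-J+J^{1/2}AJ^{1/2}).
$$
We use the following functions of $(\xi,\beta)\in\R^p\times(0,\infty)$:
\begin{gather*}
a=s/\beta,\qquad \tau_\theta=(\sigma^2+\|h\|^2/\theta)^{1/2},\qquad
V_\theta=(\theta I_p+hh^T/\sigma^2)^{-1},\\
W=\frac{2}{(2\pi)^{(p+1)/2}\sigma\beta^{p}}
\exp\Bigl(-\frac{(\beta+a^Th)^2}{2\sigma^2}\Bigr),\qquad
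\Delta(aa^T+uV_\theta)=\sum_{k\ge0}q_{k,\theta}\,u^k .
\end{gather*}
The last identity defines the coefficients $q_{k,\theta}$. None of these
functions depends on $n$. Finally, set $c_n=2^{(n-1)/2}\Gamma(\frac{n+1}2)$, and
let $1/l!=0$ for negative integers $l$.

\begin{proposition}\label{prop:density}
Under $\P_{n,\theta}$, almost surely on $E$, the minimizer $\hat h$ is unique,
and the Jacobian $H$ of $\eps\mapsto Z\hat h$ exists, is symmetric, has rank at
most $p$ and satisfies $0\preceq H\preceq I_n$.

Let $\Pi=I_n-rr^T/\|r\|^2$. Given $(Z,\eps)$, let $K$ be a sum of independent
Bernoulli variables whose means are the eigenvalues of $\Pi H\Pi$. Then the law
of $(\hat h+Z^Tr,\|r\|,K)$, restricted to $E$, has density
\begin{equation}\label{density}
\pi_{n,\theta}(\xi,\beta,k)=
\frac{c_n\,(\beta/\tau_\theta)^{n-1}}{(n-1-k)!}\;
\theta^{p/2}e^{-\theta\|a\|^2/2}\,q_{k,\theta}\,W
\end{equation}
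with respect to Lebesgue measure in $(\xi,\beta)$ and counting measure in $k$.
In particular, $\pi_{n,\theta}$ has total mass at most $1$.
\end{proposition}

\begin{proof}
By the KKT conditions, $\hat h\mapsto\hat h+Z^Tr$ is a bijection from the
minimizers of \eqref{primary} onto the zeros of
$$
\Psi(\xi)=s(\xi)-Z^T(\eps-Zh(\xi)),
$$
with inverse $\xi\mapsto h(\xi)$. Since all minimizers share the same $r$, the
zeros form a convex set. Where $J$ exists, $\Psi$ has derivative
$D=I_p-J+Z^TZJ$, and $\det D=\Delta(Z^TZ)\ge0$.

\emph{Step 1: change of variables.}
Let $\mathcal N$ be the manifold of pairs
$\omega=(r,B)\in\R^n\times\R^{n\times p}$ with $r\ne0$ and $B^Tr=0$. Equip it
with the measure $d\omega=dB\,dr$, where $dB$ is Lebesgue measure on the
subspace $\{B:B^Tr=0\}$. Write $\beta=\|r\|$. For fixed $h$, the map
$$
\Theta_h(s,\omega)=(Z,\,r+Zh),\qquad\text{where } Z=rs^T/\beta^2+B,
$$
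is a diffeomorphism from $\R^p\times\mathcal N$ onto $\{(Z,\eps):\eps\ne Zh\}$.
Its inverse is given by $r=\eps-Zh$, $s=Z^Tr$ and $B=\Pi Z$. Its Jacobian
determinant is $\beta^{-p}$, because $(Z,\eps)\mapsto(Z,r)$ preserves volume and
$Z\mapsto(s/\beta,B)$ is an isometry for fixed $r$.

Consider the locally Lipschitz map
$\Lambda(\xi,\omega)=\Theta_{h(\xi)}(s(\xi),\omega)$. Its image is $E$, and the
preimages of $(Z,\eps)\in E$ correspond one-to-one to the zeros of $\Psi$. Fix
$(\xi_0,\omega_0)$ such that $J(\xi_0)$ exists, and let $h_0=h(\xi_0)$. The map
$\Theta_{h_0}^{-1}\circ\Lambda$ sends $(\xi_0,\omega)$ to $(s(\xi_0),\omega)$
for every $\omega$. Its first component at a nearby point $(\xi,\omega)$ is
$$
Z^T(\eps-Zh_0)=s(\xi)+Z^TZ(h(\xi)-h_0),\qquad
\text{where }(Z,\eps)=\Lambda(\xi,\omega).
$$
Its derivative at $(\xi_0,\omega_0)$ is therefore block triangular, with
diagonal blocks $D$ and the identity. So the Jacobian determinant of $\Lambda$
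is $\beta^{-p}\Delta(Z^TZ)$. Let $\varphi$ be the density of $(Z,\eps)$. The
area formula for Lipschitz maps \cite[Section 3.3]{eg}, applied in charts, gives
for all measurable $f\ge0$
\begin{equation}\label{area}
\E_{n,\theta}\Bigl[1_E\sum_{\xi:\Psi(\xi)=0}f(\xi,Z,\eps)\Bigr]
=\iint f(\xi,Z,\eps)\,\varphi(Z,\eps)\,\beta^{-p}\Delta(Z^TZ)\,d\omega\,d\xi,
\end{equation}
where $(Z,\eps)=\Lambda(\xi,\omega)$ on the right-hand side.

\emph{Step 2: uniqueness and the matrix $H$.}
Take for $f$ the indicator that $J$ does not exist or that $\det D=0$. The
right-hand side of \eqref{area} vanishes. Hence, almost surely on $E$, $\Psi$
has an invertible derivative at each of its zeros. The zeros are then isolated,
so by convexity there is exactly one, say $\hat\xi$.

Replacing $\eps$ by $\eps+v$ turns the equation $\Psi=0$ into $\Psi=Z^Tv$. For
small $v$, the continuous map $z\mapsto z-D^{-1}(\Psi(\hat\xi+z)-Z^Tv)$ sends
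the centered closed ball of radius $2\|D^{-1}Z^Tv\|$ into itself. By Brouwer's
theorem it has a fixed point, which gives a solution
$\hat\xi+D^{-1}Z^Tv+o(\|v\|)$. As the fitted vector is unique, $H$ exists and
$$
H=ZJD^{-1}Z^T=ZJ^{1/2}\bigl(I_p-J+J^{1/2}Z^TZJ^{1/2}\bigr)^{-1}J^{1/2}Z^T .
$$
The stated properties of $H$ follow from this formula. Since
$Z^TZ=aa^T+B^TB$ and $B=\Pi Z$, Sylvester's determinant identity also gives
$$
\frac{\Delta(aa^T+uB^TB)}{\Delta(Z^TZ)}
=\det\bigl(I_n+(u-1)\Pi H\Pi\bigr)=\E[u^K\mid Z,\eps].
$$
By \eqref{area}, the desired density at $(\xi,\beta,k)$ is thus the coefficient
of $u^k$ in
\begin{equation}\label{integral}
\beta^{-p}\int_{\|r\|=\beta}\int\varphi(Z,\eps)\,\Delta(aa^T+uB^TB)\,dB\,dS(r),
\end{equation}
where $dS$ is the surface measure.

\emph{Step 3: the Gaussian integral.}
With $\psi=r/\beta$, we have $Z=\psi a^T+B$ and $\eps=(\beta+a^Th)\psi+Bh$. So
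$$
\varphi(Z,\eps)=\frac{(\theta/2\pi)^{np/2}}{(2\pi\sigma^2)^{n/2}}
\exp\Bigl(-\frac{\theta\|a\|^2}2-\frac{(\beta+a^Th)^2}{2\sigma^2}\Bigr)
\exp\Bigl(-\frac{\tr(BV_\theta^{-1}B^T)}2\Bigr).
$$
Because $\det V_\theta=\theta^{-p}\sigma^2/\tau_\theta^2$, the last factor has
integral $(2\pi/\theta)^{(n-1)p/2}(\sigma/\tau_\theta)^{n-1}$ in $B$. Under the
corresponding probability measure, $B^TB$ is distributed as
$\sum_{i=1}^{n-1}z_iz_i^T$ with $z_i$ iid $N(0,V_\theta)$. A determinant is
affine along rank-one directions, so for any deterministic $A$,
$$
\E\,\Delta(A+uz_iz_i^T)=(1+u\partial_v)\Delta(A+vV_\theta)\big|_{v=0}.
$$
Applying this $n-1$ times, we get
$$
\E\,\Delta(aa^T+uB^TB)
=(1+u\partial_v)^{n-1}\Delta(aa^T+vV_\theta)\big|_{v=0}
=\sum_{k\ge0}\frac{(n-1)!}{(n-1-k)!}\,q_{k,\theta}\,u^k .
$$
The inner integral in \eqref{integral} does not depend on $\psi$, and the sphere
has area $2\pi^{n/2}\beta^{n-1}/\Gamma(n/2)$. By the duplication formula,
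$2^{1-n/2}(n-1)!/\Gamma(n/2)=\sqrt{2/\pi}\,c_n$. Collecting the factors gives
\eqref{density}.
\end{proof}

\subsection{From the exact density to the auxiliary problem}

This subsection is not needed for Theorems~\ref{thm:main} and~\ref{thm:convex}.
For $\chi>0$ and $(\zeta_0,\zeta)\sim N(0,I_{1+p})$, Gordon's auxiliary problem
is
\begin{equation}\label{aux}
\min_{h\in\R^p}\ \tfrac12\ell(h)_+^2+G(h),\qquad
\ell(h)=\chi(\sigma^2+\|h\|^2)^{1/2}+\sigma\zeta_0-\zeta^Th .
\end{equation}
Let $\tilde E$ be the event that it has a minimizer $\tilde h$ with
$\tilde\beta=\ell(\tilde h)>0$. This minimizer is unique, since $\ell$ is
strictly convex. With $\tilde\tau=(\sigma^2+\|\tilde h\|^2)^{1/2}$, it also
minimizes
$\frac{\tilde\beta\chi}{2\tilde\tau}\|h-\tilde\tau\zeta/\chi\|^2+G(h)$. The
sequence model of \cite{mm,cmw} is obtained by taking $\chi=\sqrt n$ and
replacing $(\tilde\tau,\tilde\beta)$ by deterministic values.

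\begin{proposition}\label{prop:aux}
For every $\chi>0$ and every Borel set $A\subset\R^p\times(0,\infty)$,
$$
\P\bigl(\tilde E,\ (\tilde h,\tilde\beta)\in A\bigr)
=\sum_{n\ge1}\frac{e^{-\chi^2/2}\chi^{n-1}}{2c_n}\;
\P_{n,1}\bigl(E,\ (\hat h,\|r\|)\in A\bigr).
$$
\end{proposition}

The weight of $n=2i+1$ is half the probability that a Poisson variable of mean
$\chi^2/2$ equals $i$. By Stirling's formula, the $n$-th weight is of order
$n^{-1/2}$ when $\chi=\sqrt n$. Hence, on $E$, any event concerning
$(\hat h,\|r\|)$ has probability at most $C\sqrt n$ times its probability in
\eqref{aux}, for an absolute constant $C$ and with no curvature assumption.
Poisson sample sizes were used in \cite{dlm} to obtain exact formulas for least
squares under a determinantal design.

\begin{proof}[Proof of Proposition~\ref{prop:aux}]
The KKT condition of \eqref{aux} is
$\tilde\beta(\zeta-\chi\tilde h/\tilde\tau)\in\partial G(\tilde h)$. So the
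locally Lipschitz map $(\xi,\beta)\mapsto(\zeta_0,\zeta)$ defined by
$$
\zeta=a+\chi h/\tau_1,\qquad \sigma\zeta_0=\beta+\zeta^Th-\chi\tau_1
$$
is a bijection from $\R^p\times(0,\infty)$ onto $\tilde E$, under which
$(\tilde h,\tilde\beta)=(h(\xi),\beta)$. With $u=\chi\beta/\tau_1$, and since
$V_1=I_p-hh^T/\tau_1^2$,
$$
\beta\,d\zeta=(I_p-J+uV_1J)\,d\xi-a\,d\beta,\qquad
\sigma\,d\zeta_0-h^Td\zeta=a^TJ\,d\xi+d\beta .
$$
Taking a Schur complement, the Jacobian determinant is
$\sigma^{-1}\beta^{-p}\Delta(aa^T+uV_1)$. Furthermore,
$$
\zeta_0^2+\|\zeta\|^2=\|a\|^2+(\beta+a^Th)^2/\sigma^2+\chi^2-2u .
$$
The density of $(\xi,\beta)$ on $\tilde E$ is therefore
$\frac12We^{-\|a\|^2/2-\chi^2/2}\sum_kq_{k,1}u^ke^u$. It remains to write
$u^ke^u=\sum_{n\ge1}u^{n-1}/(n-1-k)!$ and to compare with \eqref{density}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem}}\label{app}

\begin{proof}[Proof of (i)]
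For fixed $X$, the derivative of the Lipschitz map $y\mapsto r$ vanishes almost
everywhere on its zero set, and $y$ has a density given $X$. So $\df=n$ almost
surely on $\{r=0\}$. Up to a null set, $\{r\ne0\}$ is the event $E$. There
$\df=\tr H$, and Proposition~\ref{prop:density} gives $0\le\df\le\min(n,p)$.
\end{proof}

The other two parts compare $\pi_{n,1}$ with another member of the family
\eqref{density}. Since $\pi_{n',\theta}$ has mass at most $1$,
\begin{equation}\label{ratio}
\E\Bigl[1_E\,\frac{\pi_{n',\theta}}{\pi_{n,1}}(\hat\xi,\|r\|,K)\Bigr]\le1
\qquad\text{for all }n'\ge1,\ \theta>0,
\end{equation}
where $\hat\xi=\hat h+Z^Tr$. At $(\xi,\beta)=(\hat\xi,\|r\|)$ we have
$\tau_1^2=\sigma^2+R$, $T=\sqrt n\beta/\tau_1$ and
$a=\Sigma^{-1/2}X^Tr/\|r\|$. The matrix $\Pi H\Pi$ has rank at most
$\min(n-1,p)$ and trace $\df-r^THr/\|r\|^2$. Consequently,
\begin{equation}\label{K}
K\le\min(n-1,p),\qquad \bar K:=\E[K\mid Z,\eps]\in[\df-1,\df].
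\end{equation}

\begin{proof}[Proof of (ii)]
We change the sample size. The ratio $c_{l+1}/c_l$ is the expected norm of a
standard Gaussian vector in $\R^{l+1}$, so it lies in $[\sqrt l,\sqrt{l+1}]$.
Hence $c_{n'}/c_n\ge n^{(n'-n)/2}$ for every $n'\ge1$, whether $n'$ is larger or
smaller than $n$. Let $M=n-1-K$. By \eqref{density},
\begin{align*}
\frac{\pi_{n+j,1}}{\pi_{n,1}}&\ge\frac{T^j\,M!}{(M+j)!}\ge\frac{T^j}{(M+j)^j}
&&\text{for }j\ge1,\\
\frac{\pi_{n-j,1}}{\pi_{n,1}}&\ge\frac{M!}{T^j\,(M-j)!}
\ge\frac{(M-j+1)_+^j}{T^j}&&\text{for }1\le j<n .
\end{align*}
Both lower bounds are convex in $M$, the first decreasing and the second
nondecreasing. By \eqref{K}, $\E[M\mid Z,\eps]\in[m-1,m]$. The claim follows
from \eqref{ratio} and Jensen's inequality given $(Z,\eps)$. For $j\ge n$ the
second inequality is trivial, since $(m-j)_+=0$.
\end{proof}

\begin{proof}[Proof of (iii)]
We now change $\theta$. Write $h=\|h\|v$ with $\|v\|=1$, so that
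$\theta V_\theta=I_p-vv^T+(\sigma/\tau_\theta)^2vv^T$. By the Cauchy--Binet
formula, $\Delta(aa^T+u(I_p-vv^T)+u'vv^T)$ is a polynomial in $(u,u')$ with
nonnegative coefficients, of degree at most one in $u'$. Thus
$\theta^kq_{k,\theta}=\alpha_k+\alpha_k'\sigma^2/\tau_\theta^2$, where
$\alpha_k,\alpha_k'\ge0$ do not depend on $\theta$. As
$\tau_1^2/\tau_\theta^2\ge\min(1,\theta)$, we obtain
$$
q_{k,\theta}\ge\min(1,\theta)\,\theta^{-k}q_{k,1}.
$$
We also have
$$
\frac{\tau_1^2}{\tau_\theta^2}=\frac{\theta}{1+(\theta-1)\sigma^2/\tau_1^2}
\ge\theta\,e^{-(\theta-1)\sigma^2/\tau_1^2}.
$$
Let $Q'=\|a\|^2+(n-1)\sigma^2/\tau_1^2$. The last two displays and
\eqref{density} give
$$
\frac{\pi_{n,\theta}}{\pi_{n,1}}
\ge\min(1,\theta)\,\theta^{(n+p-1)/2-K}\,e^{-(\theta-1)Q'/2}.
$$
Let $\nu'=n+p-1-2\bar K$, which is nonnegative by \eqref{K}. By \eqref{ratio}
and Jensen's inequality given $(Z,\eps)$,
$$
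\E\Bigl[1_E\exp\Bigl(\frac{\nu'\log\theta-(\theta-1)Q'}2\Bigr)\Bigr]
\le\max(1,1/\theta).
$$
Take $\theta=1\pm t$ and use $\log(1\pm t)\ge\pm t-t^2$, valid for $t\le1/2$.
This yields
$$
\E\bigl[1_E\,e^{t(\nu'-Q'-t\nu')/2}\bigr]\le1,\qquad
\E\bigl[1_E\,e^{t(Q'-\nu'-t\nu')/2}\bigr]\le2 .
$$
By Markov's inequality, $\P(E,\ |Q'-\nu'|>t\nu'+2x/t)\le3e^{-x}$. The claim
follows because $|Q-Q'|\le1$ and $|\nu-\nu'|\le1$.
\end{proof}

\end{document}
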